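\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vw}{\mathbf{w}}

\begin{document}
\title{Optimal Gaussian Approximation of\\ Random Block Hankel Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(M_1,\dots,M_{2n+1})$ be uniformly distributed on the moment space of real $p\times p$ matrix measures on $[0,1]$. Tomecki and Dette proved that a two-parameter process of standardized log-determinants, which contains the block Hankel determinants, has a Gaussian limit as $n,p\to\infty$. We show that the Wasserstein distance to this limit, in the supremum norm, has the exact order $n^{-1/2}+(\log(2p)/p)^{1/2}$. We also prove a much finer strong approximation: the distance between the standardized Hankel determinant process and the Gaussian process with the same covariance has the exact order $\log\log(n+2)/(p\sqrt n)$. Both results hold for all $n,p\ge1$. Finally, we disprove the mod-gamma conjecture of Tomecki and Dette, prove that mod-gamma convergence does hold for fixed $p$, and identify a linear branch of the large deviation rate function.
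\end{abstract}

\section{Introduction}

A matrix measure $\mu$ on $[0,1]$ assigns a real nonnegative definite $p\times p$ matrix to each Borel set in a countably additive way. As $\mu$ ranges over the matrix measures with total mass $M_0=I_p$, the moments $M_k=\int x^k\,d\mu(x)$, $1\le k\le N$, fill a convex body $\mathcal M_N^p$, the moment space. Uniformly distributed points of this set were first studied by \citet{CKS} for $p=1$ and by \citet{DN} for general $p$. Large deviations were obtained by \citet{GL} and \citet{GNRW}.

\citet{DT} proved a functional central limit theorem for the log-determinants of the Hankel matrices of such a point in the case $p=1$. \citet{TD} considered a uniform point of $\mathcal M_{2n+1}^p$ and the process
\begin{equation}\label{basic}
H_n(t)=\log\det(M_{i+j})_{i,j=0,\dots,\lfloor nt\rfloor},\qquad t\in[0,1].
\end{equation}
They embedded it as $H_n(t)=H_n(1,t)$ in a two-parameter process, which is recalled in Section \ref{sec2}. Their Theorem 4.2 states that $\widetilde H_n=n^{-1/2}(H_n-\E H_n)$ converges weakly in $l^\infty([0,1]^2)$ if $n\to\infty$ and $p=p_n\to\infty$. The limit is the continuous centered Gaussian process $\G$ with
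\begin{equation}\label{cov}
\operatorname{cov}\big(\G(s_1,t_1),\G(s_2,t_2)\big)=\frac{(s_1\wedge s_2)^2}{2}\int_0^{t_1\wedge t_2}\frac{(t_1-x)(t_2-x)}{(1-x)^2}\,dx .
\end{equation}
For a single point $(s,t)$ they also obtained mod-Gaussian convergence and a Berry--Esseen bound [see \citet{Ro}, \citet{DHR} and \citet{EK} for related results on other random determinants]. To our knowledge, no rate of convergence is known for the process, even when $p=1$.

In this paper we find the exact rate. For two processes on the same index set, let
\[
W(X,Y)=\inf\big\|\sup|X-Y|\big\|_2 ,
\]
where the infimum is over all couplings and $\|\cdot\|_r$ is the $L^r$-norm. The symbols $\lesssim$ and $\asymp$ denote bounds up to absolute constants, unless stated otherwise. We prove that for all $n,p\ge1$
\[
W(\widetilde H_n,\G)\asymp\frac1{\sqrt n}+\sqrt{\frac{\log(2p)}{p}} .
\]
This rate is dictated by the steps of $\widetilde H_n$, and the process is in fact much closer to being Gaussian. If $\G_n$ is the centered Gaussian process with the covariance of $\widetilde H_n$, then the Hankel determinant process \eqref{basic} satisfies
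\[
W\big(\widetilde H_n(1,\cdot),\G_n(1,\cdot)\big)\asymp\frac{\log\log(n+2)}{p\sqrt n},
\]
and no other centered Gaussian process gives a better order. We also find the exact order on every rectangle $[s_0,1]\times[0,1]$ with $s_0>0$. On the whole square our two bounds for $W(\widetilde H_n,\G_n)$ differ by a factor $\log^3(2p)$. In particular, the Gaussian approximation is valid as soon as one of $n$ and $p$ tends to infinity.

Logarithmic coupling errors and dyadic decompositions go back to \citet{KMT} and, for two parameters, to \citet{Tu}. Stein kernels were brought into this subject by \citet{Ch} [see \citet{FSWW} for a recent dyadic construction based on Wasserstein bounds]. These constructions proceed recursively over the scales. We use instead the Gaussian interpolation by which \citet{LNP} bound Wasserstein distances in terms of Stein kernels. That argument removes one of two derivatives by Gaussian integration by parts. Our additional step is to expand both derivatives in a Haar system and to decide, for each pair of scales, which one to remove. No conditional distributions are needed.

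Section \ref{sec2} recalls the facts about moment spaces that we use, and Section \ref{sec3} analyzes the independent variables behind the determinants. The Gaussian approximations are proved in Section \ref{sec4}. In Section \ref{sec5} we settle the mod-gamma conjecture in Remark 5.7 of \citet{TD} and determine the large deviations at $t=1$. The Appendix contains the coupling arguments.

\section{Moment spaces of matrix-valued measures}\label{sec2}

Consider an interior point of $\mathcal M^p_{2n+1}$. Given $M_1,\dots,M_{i-1}$, the possible values of the $i$-th moment form an interval $[M_i^-,M_i^+]$ in the L\"owner order. The canonical moments of \citet{DS02} are
\[
U_i=(M_i^+-M_i^-)^{-1/2}(M_i-M_i^-)(M_i^+-M_i^-)^{-1/2}.
\]
Under the uniform distribution on $\mathcal M^p_{2n+1}$ they are independent, and $U_i$ has a density proportional to
\begin{equation}\label{jac}
\{\det U\,\det(I_p-U)\}^{a_i-(p+1)/2},\qquad a_i=\tfrac{p+1}2(2n+2-i),
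\end{equation}
on the set $0<U<I_p$ [see Theorem 3.5 in \citet{DN}].

Let $U^{[q]}$ be the upper left $q\times q$ block of $U$. For $0\le q\le p$ and $0\le m\le n$ put
\begin{align*}
H(q,m)=\sum_{i=1}^m\Big\{&(m-i+1)\log\det\big(U_{2i-1}^{[q]}(I_q-U_{2i-1}^{[q]})U_{2i}^{[q]}\big)\\
&+(m-i)\log\det(I_q-U_{2i}^{[q]})\Big\},
\end{align*}
where empty determinants equal $1$. By the product formula of \citet{DS05}, $H(p,m)=\log\det(M_{i+j})_{i,j=0}^m$. The process of \citet{TD} is $H_n(s,t)=H(\lfloor ps\rfloor,\lfloor nt\rfloor)$.

\section{The distribution of random block Hankel determinants}\label{sec3}

Let $U$ have the density \eqref{jac} with parameter $a$. Theorem 3.2 of \citet{TD} states that the pairs
\[
(A_j,B_j)=\Big(\frac{\det U^{[j+1]}}{\det U^{[j]}},\ \frac{\det(I_{j+1}-U^{[j+1]})}{\det(I_j-U^{[j]})}\Big),\qquad 0\le j<p,
\]
are independent, and that $A_j\sim\beta(a-j/2,a)$ is independent of $B_j/(1-A_j)\sim\beta(a-j/2,j/2)$. Here $\beta(a,0)$ is the point mass at $1$. Equivalently, $(A_j,B_j,1-A_j-B_j)$ has a Dirichlet distribution with parameters $(\gamma,\gamma,j/2)$, where $\gamma=a-j/2$, so that
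\begin{equation}\label{mellin}
\E[A_j^uB_j^v]=\frac{\Gamma(\gamma+u)\Gamma(\gamma+v)\Gamma(2\gamma+j/2)}{\Gamma(\gamma)^2\,\Gamma(2\gamma+j/2+u+v)} .
\end{equation}

We count the canonical moments from the end. For $k=n+1-i$, let $(A_{jk},B_{jk})$ and $(A'_{jk},B'_{jk})$ be the pairs belonging to $U_{2i}$ and $U_{2i-1}$. We call $j$ the \emph{column} and $k$ the \emph{row}. The parameters are $\gamma=(p+1)k-j/2$ and $\gamma=(p+1)(k+\frac12)-j/2$, respectively. In both cases
\begin{equation}\label{gam}
\tfrac12(p+1)k\le\gamma\le\tfrac32(p+1)k,\qquad \gamma=(p+1)k\,(1+O(1/k)).
\end{equation}
With $y=n-m$ and $w_k=(k-y)_+$ we have
\begin{equation}\label{rep}
H(q,n-y)=\sum_{j<q}\sum_{k=1}^n\big\{w_k\log(A'_{jk}B'_{jk})+w_k\log A_{jk}+w_{k-1}\log B_{jk}\big\}.
\end{equation}

For any one of these pairs $(A,B)$ define
\[
S=-\log(A+B),\qquad L=\tfrac12\log(B/A),\qquad Y=2\log\cosh L .
\]
Then $-\log(4AB)=2S+Y$. By standard properties of the Dirichlet distribution, $L$ is symmetric and independent of $S$, and $e^{-S}\sim\beta(2\gamma,j/2)$, $e^{-Y}\sim\beta(\gamma,1/2)$. Put
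\[
\xi=(p+1)k\,(2S+Y-\E[2S+Y]),\qquad \eta=(p+1)L,\qquad g_y(k)=(1-y/k)_+ .
\]
The variables $\xi$ and $\eta$ are uncorrelated by symmetry. Since $(w_k+w_{k-1})/2=kg_{y+1/2}(k)$, the field $X(q,y)=(p+1)(\E H-H)(q,n-y)$ equals
\begin{equation}\label{repX}
X(q,y)=\sum_{j<q}\sum_{k=1}^n\big\{g_y(k)\,\xi'_{jk}+g_{y+1/2}(k)\,\xi_{jk}+1_{\{k>y\}}\eta_{jk}\big\}.
\end{equation}

\begin{lemma}\label{pair}
The following statements hold, possibly on an enlarged probability space.
\begin{itemize}
\item[(a)] For $r=2,3$, the $r$-th cumulant of $2S+Y$ is $\asymp(j+1)\gamma^{-r}$. Moreover $\Var S\asymp j\gamma^{-2}$,
\[
\Var\xi=\tfrac{j+1}2\,(1+O(1/k)),\qquad \Var\eta=\tfrac{p+1}{2k}\,(1+O(1/k)).
\]
\item[(b)] Let $\bar\gamma=\gamma-\frac14$. There is a standard normal variable $Z$, independent of $S$, with
\[
\|Y-Z^2/(2\bar\gamma)\|_2\lesssim\gamma^{-2},\qquad \|L-Z/\sqrt{2\bar\gamma}\|_2\lesssim\gamma^{-3/2}.
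\]
\item[(c)] There is a variable $T$ such that $(S,T)$ is independent of $Z$, $\E T=\Var S$, and $\E[(S-\E S)\varphi(S)]=\E[T\varphi'(S)]$ for all smooth $\varphi$ with bounded derivative. The $r$-th cumulant of $T$ lies between $0$ and $j\,(r-1)!\,\gamma^{-2r}$.
\end{itemize}
\end{lemma}

\begin{proof}
By Malmst\'en's integral for $\log\Gamma$, minus the logarithm of a $\beta(a,b)$ variable is distributed as the sum of the points of a Poisson process on $(0,\infty)$ with intensity
\[
x^{-1}e^{-ax}h_b(x),\qquad h_b(x)=\frac{1-e^{-bx}}{1-e^{-x}}.
\]
The function $h_b$ is nonincreasing for $b\ge1$, and $\frac12\le h_{1/2}\le1$. Hence, for $b\in\{\frac12,1,\frac32,\dots\}$,
\[
be^{-bx}\le h_b(x)\le b\min(2,1+x),\qquad h_b(x')\le 2h_b(x)\quad\text{for }x'>x .
\]
The $r$-th cumulant is $\int x^{r-1}e^{-ax}h_b(x)\,dx$. With \eqref{gam} this gives (a), apart from the formula for $\Var\eta$, which follows from (b).

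The intensity belonging to $Y$ is $e^{-\bar\gamma x}/(2x\cosh(x/4))$. Let $Y^*$ be the sum of the points of an independent Poisson process with intensity
\[
\frac{e^{-\bar\gamma x}}{2x}\Big(1-\frac1{\cosh(x/4)}\Big)\le xe^{-\bar\gamma x}.
\]
Then $Y+Y^*$ has a gamma distribution with shape $\frac12$ and rate $\bar\gamma$. Therefore $Z=\operatorname{sign}(L)\sqrt{2\bar\gamma(Y+Y^*)}$ is standard normal. We have $\E Y^*\lesssim\gamma^{-3}$, $\|Y^*\|_2\lesssim\gamma^{-2}$ and $\E Y^3\lesssim\gamma^{-3}$. Since $0\le|L|-\sqrt Y\lesssim Y^{3/2}$ and $\sqrt{Y+Y^*}-\sqrt Y\le\sqrt{Y^*}$, part (b) follows.

In (c) take $T=0$ if $j=0$. Otherwise let $\nu$ be the intensity belonging to $S$. Put $\kappa(x)=\nu(x)^{-1}\int_x^\infty t\nu(t)\,dt$, so that $\kappa(x)\le x/\gamma$, and let $T$ be the sum of $\kappa$ over the Poisson points. Two applications of Mecke's formula give
\begin{align*}
\E[(S-\E S)\varphi(S)]&=\int x\,\E[\varphi(S+x)-\varphi(S)]\,\nu(x)\,dx\\
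&=\int\kappa(t)\,\E[\varphi'(S+t)]\,\nu(t)\,dt=\E[T\varphi'(S)].
\end{align*}
The $r$-th cumulant of $T$ is $\int\kappa^r\nu\le j\gamma^{-r}\int x^{r-1}e^{-2\gamma x}dx$.
\end{proof}

The next lemma measures the asymmetry of the summands. It is the source of our lower bounds.

\begin{lemma}\label{skew}
Let $w_0,\dots,w_n$ be any weights with $0\le w_k\le k$ and $|w_k-w_{k-1}|\le1$. Multiply the $(j,k)$-th summand in \eqref{rep} by $-(p+1)$, center it, and let $K_{jk}$ be the cumulant generating function of the result. Then for $0\le z\le\frac14$
\[
K_{jk}(\pm z)\lesssim(j+1+p/k)z^2,\qquad K_{jk}(z)-K_{jk}(-z)\gtrsim(j+1)(w_k/k)^3z^3 .
\]
\end{lemma}

\begin{proof}
Each of the two pairs contributes the cumulant generating function $K$ of a centered variable $-u\log A-v\log B-\text{const}$, where $0\le u,v\le2\gamma$ and $|u-v|\le p+1$. For $|z|\le\frac14$ the numbers $\gamma_1=\gamma-uz$ and $\gamma_2=\gamma-vz$ lie in $[\gamma/2,3\gamma/2]$. The trigamma function satisfies $1/x\le\psi_1(x)\le1/x+1/x^2$, so \eqref{mellin} gives
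\[
K''(z)\le\frac{u^2}{\gamma_1}+\frac{v^2}{\gamma_2}-\frac{(u+v)^2}{\gamma_1+\gamma_2}+O(j+1)=\frac{\gamma^2(u-v)^2}{\gamma_1\gamma_2(\gamma_1+\gamma_2)}+O(j+1).
\]
This proves the first bound.

Malmst\'en's integral gives $K(z)=\int_0^\infty(e^{zt}-1-zt)\nu(t)\,dt$ with
\[
t\nu(t)=\chi(u)\,ue^{-\gamma t/u}+\chi(v)\,ve^{-\gamma t/v}-\chi(u+v)\,(u+v)e^{-(2\gamma+j/2)t/(u+v)} ,
\]
where $\chi(u)=1/(u(1-e^{-t/u}))$ and terms of weight zero are omitted. The function $\chi$ is decreasing, and $ue^{-\gamma t/u}+ve^{-\gamma t/v}\ge(u+v)e^{-2\gamma t/(u+v)}$ by convexity. Thus $\nu\ge0$ [see \citet{KP} for positivity results of this type], and $K(z)-K(-z)\ge K'''(0)z^3/3\ge0$. For the primed pair $u=v=(p+1)w_k$, and $K'''(0)\gtrsim(j+1)(w_k/k)^3$ by Lemma \ref{pair}(a).
\end{proof}

\section{Gaussian approximation of Hankel determinant processes}\label{sec4}

We begin with two general results, which give an upper and a lower bound for coupling errors. They are proved in Appendices \ref{app1} and \ref{app2}.

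\begin{thm}\label{general}
Let $N,n\ge1$, $\sigma^2\ge N$, $\tau\ge0$ and $\Lambda\ge1$. Let $(\xi_{jk},\eta_{jk},\delta_{jk},\varepsilon_{jk})$, $0\le j<N$, $1\le k\le n$, be independent, centered and square integrable random vectors. Suppose that each of them satisfies the following conditions.
\begin{itemize}
\item[\bf(C1)] $\xi$ and $\eta$ are uncorrelated, $\Var\xi\ge\sigma^2/\Lambda$ and $\Var\eta\ge\tau^2/(\Lambda k)$.
\item[\bf(C2)] For all smooth functions $\varphi=\varphi(\xi,\eta)$ with bounded derivatives,
\[
\E[\xi\,\partial_1\varphi+\eta\,\partial_2\varphi]=\E\big[(\Var\xi+\delta)\,\partial_1^2\varphi+\varepsilon\,\partial_1\partial_2\varphi+(\Var\eta)\,\partial_2^2\varphi\big].
\]
\item[\bf(C3)] $\E e^{t\delta}\le e^{\Lambda\sigma^2t^2}$ for $|t|\le1/\Lambda$, and $\E e^{t\varepsilon}\le e^{\Lambda\tau^2t^2/k}$ for all real $t$.
\end{itemize}
Define
\[
X(q,y)=\sum_{j<q}\sum_{k=1}^n\big\{g_y(k)\xi_{jk}+1_{\{k>y\}}\eta_{jk}\big\},\qquad 1\le q\le N,\quad y\in\{\tfrac12,\tfrac32,\dots,n-\tfrac12\},
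\]
and let $G$ be centered Gaussian with the same covariance. Then, with $b=\log(2+\tau^2/\sigma^2)$,
\[
W(X,G)\le C_\Lambda\big\{\log\log(n+2)+b^2(\log(2N)+b)\big\}.
\]
If $\tau=0$, the same bound holds with $y\in\{0,1,\dots,n-1\}$.
\end{thm}

\begin{lemma}\label{lower}
Let $Y_1,\dots,Y_N$ be independent and centered, with cumulant generating functions $K_i$. Suppose that there are numbers $v_i\ge\log^3(2N)/\Lambda$ such that for $0\le z\le\frac14$
\[
K_i(\pm z)\le\Lambda v_iz^2,\qquad K_i(z)-K_i(-z)\ge v_iz^3/\Lambda .
\]
Then $Y=(Y_1,\dots,Y_N)$ satisfies $W(Y,-Y)\ge c_\Lambda\log(2N)$ with $c_\Lambda>0$.
\end{lemma}

We can now state the main result.

\begin{thm}[Strong approximation]\label{main}
Let $n\ge1$ and $1\le q_0\le p$. Let $H^\circ$ be the field $H-\E H$ on the index set $q_0\le q\le p$, $0\le m\le n$, and let $G$ be centered Gaussian with the same covariance. Then
\[
\frac{\mathcal L}{p}\lesssim W(H^\circ,G)\lesssim\frac{\mathcal L}{p}\,\log^3\frac{2p}{q_0},\qquad\text{where }\ \mathcal L=\log(p-q_0+2)+\log\log(n+2).
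\]
The lower bound holds for every centered Gaussian field $G$. In particular, for the Hankel determinants themselves $(q_0=p)$ we have $W(H^\circ,G)\asymp p^{-1}\log\log(n+2)$.
\end{thm}

\begin{proof}
We work with the field $X$ of \eqref{repX}, which multiplies distances by $p+1$.

\medskip\noindent\textbf{Proof of the upper bound.}
For each pair take $Z$ from Lemma \ref{pair}(b), and replace $\xi$ and $\eta$ by
\[
\hat\xi=\lambda(S-\E S)+\mu(Z^2-1),\qquad \hat\eta=\vartheta Z,
\]
where
\[
\lambda=2(p+1)k,\qquad \mu=\frac{(p+1)k}{2\bar\gamma}\asymp1,\qquad \vartheta=\frac{p+1}{\sqrt{2\bar\gamma}}\asymp\sqrt{p/k}.
\]
Then $\|\xi-\hat\xi\|_2^2\lesssim(pk)^{-2}$ and $\|\eta-\hat\eta\|_2^2\lesssim p^{-1}k^{-3}$. These bounds sum to $O(1)$ over $j$ and $k$. Each weight in \eqref{repX} is nondecreasing in $k$ with values in $[0,1]$, so it is a convex combination of indicators $1_{\{k>k_0\}}$. The two-parameter Doob inequality of \citet{Ca} therefore shows that the replacement changes $X$ by $O(1)$ in the distance $W$. The same holds for the corresponding Gaussian fields, because the standard deviations of the summands change by at most the above $L^2$-errors.

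Lemma \ref{pair}(c) and the identities $\E[Zf(Z)]=\E f'(Z)$ and $\E[(Z^2-1)f(Z)]=\E[Zf'(Z)]$ show that $(\hat\xi,\hat\eta)$ satisfies (C2) with
\[
\delta=\lambda^2(T-\E T)+2\mu^2(Z^2-1),\qquad \varepsilon=3\mu\vartheta Z .
\]
The $r$-th cumulant of $\delta$ is at most $C^rr!\,(j+1)$. Thus the unprimed variables of column $j$ satisfy (C1)--(C3) with $\sigma^2=j+1$, $\tau^2=p$ and an absolute $\Lambda$. The primed variables form an independent field, for which we take $\eta=\varepsilon=0$ and $\tau=0$. We couple the two fields separately.

Since $q\ge q_0$, the first $q_0$ columns enter only through their sum. The conditions (C1)--(C3) are additive over independent summands, so this sum is a single column with $\sigma^2=q_0^2$ and $\tau^2\le pq_0$. Divide the remaining columns into the groups $2^uq_0\le j<2^{u+1}q_0$, $u\ge0$. In group $u$ we may take $\sigma^2=2^uq_0$, and then $\tau^2\le p$ and $N\le\min(\sigma^2,p-q_0)$.

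Put $b=\log(2p/q_0)$. There are $O(b)$ independent groups, and $\tau^2/\sigma^2\le p/q_0$ in each of them. Theorem \ref{general} and the triangle inequality bound the total error by a constant times
\[
b\,\big\{\log\log(n+2)+b^2(\log(p-q_0+2)+b)\big\}\lesssim b^3\mathcal L ,
\]
where we used $p/q_0\le p-q_0+1$.

\medskip\noindent\textbf{Proof of the lower bound.}
Any centered Gaussian field $G$ has the same law as $-G$, so $W(X,-X)\le2W(X,G)$. Suppose that each $Y_i$ is a linear combination of values of $X$ whose coefficients have absolute sum at most $3$. Then $W(Y,-Y)\le6W(X,G)$. We apply Lemma \ref{lower} to three such vectors. In each case its hypotheses follow by summing the bounds of Lemma \ref{skew} over the rows and columns involved.

First take the single variable $X(p,0)$, with $w_k=k$ and $v=np^2$. This gives $W(X,G)\gtrsim1$.

Next, if $q_0<p$, take the variables $X(j+1,0)-X(j,0)$ for $\max(q_0,\lfloor p/2\rfloor)\le j<p$, with $v_j=np$. Their number lies between $(p-q_0)/2$ and $p$. This gives $W(X,G)\gtrsim\log(p-q_0+2)$.

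Finally, if $n\ge16$, let $N=\lfloor\frac12\log_4n\rfloor$ and take
\[
X(p,M)-\tfrac32X(p,2M)+\tfrac12X(p,4M),\qquad M=4^i,\quad N\le i<2N .
\]
The weights are $w_k=(k-M)_+-\frac32(k-2M)_++\frac12(k-4M)_+$. They satisfy the assumptions of Lemma \ref{skew}, vanish outside $M<k<4M$, and are at least $k/3$ for $3M/2\le k\le2M$. The variables therefore depend on disjoint sets of rows, and we may take $v=p^2M\ge4^N$. This gives $W(X,G)\gtrsim\log\log(n+2)$.
\end{proof}

To pass to the limit process we need a comparison of Gaussian fields, which is proved in Appendix \ref{app3}. Put $s_q=\sqrt{q(q+1)}/(p+1)$.

\begin{lemma}\label{gauss}
Let $G$ be centered Gaussian with the covariance of $H$.
\begin{itemize}
\item[(a)] $W\big(G,\{\sqrt n\,\G(s_q,m/n)\}_{q,m}\big)\lesssim1$.
\item[(b)] $\big\|\sup_{s,t}|\G(s,t)-\G(s,\lfloor nt\rfloor/n)|\big\|_2\lesssim n^{-1/2}$.
\item[(c)] $\big\|\sup_{s,t}|\G(s,t)-\G(s_{\lfloor ps\rfloor},t)|\big\|_2\lesssim\sqrt{\log(2p)/p}$.
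\end{itemize}
\end{lemma}

\begin{thm}[Exact rate of convergence]\label{rate}
For all $n,p\ge1$,
\begin{align}
W(\widetilde H_n,\G)&\asymp\frac1{\sqrt n}+\sqrt{\frac{\log(2p)}p},\label{rate2}\\
W\Big(\widetilde H_n(1,\cdot),\sqrt{\tfrac p{p+1}}\,\G(1,\cdot)\Big)&\asymp\frac1{\sqrt n}\Big(1+\frac{\log\log(n+2)}p\Big).\label{rate1}
\end{align}
\end{thm}

\begin{proof}
For $q_0=1$ the upper bound in Theorem \ref{main} is $O(\sqrt{n/p})$. Together with Lemma \ref{gauss} this gives the upper bound in \eqref{rate2}. For \eqref{rate1} use $q_0=p$ and parts (a) and (b) of the lemma, noting that $\G(s_p,\cdot)$ has the law of $\sqrt{p/(p+1)}\,\G(1,\cdot)$.

The process $\widetilde H_n$ is constant on the cells of a grid. Its uniform distance from a continuous function is therefore at least half the oscillation of that function on any cell. The increment $\G(1,1)-\G(1,1-1/n)$ has variance at least $1/(2n)$, which gives the term $n^{-1/2}$ in both lower bounds. The increments $\G((q+1)/p,1)-\G(q/p,1)$, $0\le q<p$, are independent with variances $(2q+1)/(2p^2)$. Their largest absolute value has $L^2$-norm $\asymp\sqrt{\log(2p)/p}$, which completes \eqref{rate2}. The remaining term in \eqref{rate1} comes from the lower bound in Theorem \ref{main}.
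\end{proof}

\begin{rem}
Formula \eqref{rate2} contains Theorem 4.2 of \citet{TD}, and \eqref{rate1} removes the assumption $p_n\to\infty$ from their Corollary 4.3. Theorem \ref{main} is sharp whenever $q_0/p$ is bounded away from zero. We do not know whether any part of the factor $\log^3(2p/q_0)$ is necessary when $q_0=o(p)$.
\end{rem}

\section{Mod-gamma convergence and large deviations}\label{sec5}

In this section $n\to\infty$, $p=p_n$, and $s\in(0,1]$ is fixed with $q=\lfloor ps\rfloor\ge1$. Constants may depend on $s$. Put
\[
\Xi_n=(p+1)\{H_n(s,1)+qn(2n+1)\log2\},\qquad d_n=nq(q+1)/2 .
\]
Thus $H_n(s,1)$ is centered at its value for $U_1=\dots=U_{2n}=I_p/2$.

In the terminology of \citet{FMN}, a sequence $X_n$ converges \emph{mod-gamma} with speed $t_n\to\infty$ if $(1+z)^{t_n}\E e^{zX_n}$ converges to a non-vanishing analytic function, locally uniformly on a vertical strip around $0$. The reference law is that of a negative gamma variable. Other shapes and scales can be absorbed into $t_n$ and $X_n$. For $t=1$ and $p_n\to\infty$, \citet{TD} conjectured that $C(p_n+O(1))H_n(s,t)$ converges mod-gamma with a speed of order $np_n^2$.

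By \eqref{rep} we have $\log\E e^{z\Xi_n}=\sum_{k=1}^nF_k(z)$. The contribution $F_k$ of row $k$ depends only on $p$, $q$ and $k$. It is the sum, over $j<q$ and over both pairs, of $\log\E[(2A)^{uz}(2B)^{vz}]$. Here $u=(p+1)k$, while $v=u$ for the primed pair and $v=u-(p+1)$ for the unprimed pair. By \eqref{mellin}, $F_k$ is analytic for
\[
\Re z>z_k:=-1+\frac{q-1}{2(p+1)k}.
\]

\begin{lemma}\label{expansion}
There are real numbers $c_k,c_k'=O(p^2/k)$, depending only on $p$, $q$ and $k$, such that
\[
F_k(z)=-\frac{q(q+1)}2\log(1+z)+c_kz+c'_k\frac z{1+z}+R_k(z),
\]
where $|R_k(z)|\le C_\epsilon\,p^2/k^2$ whenever $0<\epsilon\le\frac12$, $|z|\le1/\epsilon$ and $\Re z\ge z_k+\epsilon$.
\end{lemma}

\begin{proof}
Put $w=(p+1)k(1+z)$. The three arguments in \eqref{mellin} that depend on $z$ are $w+h_1$, $w+h_2$ and $2w+h_1+h_2+j/2$, where $h_1,h_2$ are affine in $z$ with coefficients $O(p)$. For $k\ge k_0(\epsilon)$ we may apply Stirling's formula in the form
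\[
\log\Gamma(w+h)=(w+h-\tfrac12)\log w-w+\tfrac12\log2\pi+\frac{h^2-h+1/6}{2w}+O\Big(\frac{(1+|h|)^3}{|w|^2}\Big).
\]
Together with the factor $2^{(u+v)z}$, the leading terms give $-\frac{j+1}2\log w$ plus a constant. The terms of order $1/w$ give a quadratic polynomial in $z$, with coefficients $O(p/k)$, divided by $1+z$. The error is $O_\epsilon(p/k^2)$. Subtract the value at $z=0$ and sum over $j$ and both pairs. The terms of order $1/w$ define $c_k$ and $c_k'$ for every $k$, and the assertion follows for $k\ge k_0(\epsilon)$.

For $k<k_0(\epsilon)$, every argument $x$ in \eqref{mellin} satisfies $\Re x\ge\epsilon(p+1)$ and $|x|=O_\epsilon(p)$. Hence $\log\Gamma(x)=x\log(p+1)+O_\epsilon(p)$. The terms $x\log(p+1)$ cancel, so $F_k(z)=O_\epsilon(p^2)$.
\end{proof}

\begin{thm}[Mod-gamma convergence]\label{modgamma}\leavevmode
\begin{itemize}
\item[(a)] If $p$ is fixed, there are real sequences $a_n$ and $b_n=1+O(\log n/n)$ such that $b_n\Xi_n+a_n$ converges mod-gamma with speed $d_n$ on the half-plane $\Re z>z_1$.
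\item[(b)] If $p_n\to\infty$, then $b_n\Xi_n+a_n$ does not converge mod-gamma for any real sequences $a_n,b_n$, any speed and any strip. In particular, the conjecture of \citet{TD} is false.
\end{itemize}
\end{thm}

\begin{proof}
Let $e_n=\sum_{k\le n}c'_k=O(p^2\log n)$.

For (a) take $b_n=1+e_n/d_n$ and $a_n=-b_n\sum_{k\le n}c_k$. Locally uniformly in $z$,
\[
-d_n\log(1+b_nz)+e_n\frac{b_nz}{1+b_nz}=-d_n\log(1+z)+O\Big(\frac{\log^2n}n\Big).
\]
Lemma \ref{expansion} now gives mod-gamma convergence with limiting function $\exp\sum_{k\ge1}R_k(z)$.

For (b) suppose that mod-gamma convergence holds with speed $t_n$. For fixed $r\ge2$, let $\mu_r$ be $(-1)^r/(r-1)!$ times the $r$-th cumulant of $\Xi_n$. By Lemma \ref{expansion},
\begin{equation}\label{mur}
\mu_r=d_n-re_n+p^2\rho_r,\qquad \rho_r=\frac{(-1)^r}{(r-1)!\,p^2}\sum_{k\le n}R_k^{(r)}(0)=O_r(1).
\end{equation}
Mod-gamma convergence implies $b_n^r\mu_r=t_n+O_r(1)$. The cases $r=2,3$ give $b_n\to1$ and $t_n\sim d_n$. It follows that
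\[
\log\mu_r-2\log\mu_{r+1}+\log\mu_{r+2}=O_r(1/d_n).
\]
Insert \eqref{mur}, expand the logarithms and use $d_n\asymp np^2$. This yields
\begin{equation}\label{second}
\rho_r-2\rho_{r+1}+\rho_{r+2}=O_r\big(p^{-2}+n^{-1}\log^2n\big)\longrightarrow0 .
\end{equation}

By Montel's theorem there is a subsequence along which $p^{-2}R_1\to\mathcal R_1$ on $\Re z>-1+s/2$ and $p^{-2}\sum_{k=2}^nR_k\to\mathcal R_2$ on $\Re z>-1+s/4$. By \eqref{second} the limits of $\rho_r$, $r\ge2$, are affine in $r$. Hence $\mathcal R_1+\mathcal R_2$ is a linear combination of $z$, $\log(1+z)$ and $z/(1+z)$. In particular, $\mathcal R_1'''(z)$ stays bounded as $z\downarrow-1+s/2$.

On the other hand, for real $z\in(-1+s/2,0]$ all arguments of the gamma function in $F_1$ are at least $(p+1)/2$, except for the arguments $(p+1)(1+z)-j/2$. Since $(\log\Gamma)'''(x)\sim-x^{-2}$ as $x\to\infty$, we obtain
\[
\mathcal R_1'''(z)=-\int_0^s\frac{dx}{(1+z-x/2)^2}+O(1)
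\]
uniformly on this interval. The integral diverges as $z\downarrow-1+s/2$, a contradiction.
\end{proof}

The singularity at $-1+s/2$ comes from the canonical moment $U_{2n}$. It also affects the large deviations.

\begin{thm}[Large deviations]\label{ldp}
If $p_n\to\infty$, then $-\Xi_n/d_n$ satisfies a large deviation principle with speed $d_n$ and good rate function
\[
I(x)=\begin{cases}\infty,&x\le0,\\ x-1-\log x,&0<x\le2/s,\\ (1-s/2)x+\log(s/2),&x>2/s.\end{cases}
\]
\end{thm}

\begin{proof}
By Lemma \ref{expansion}, $d_n^{-1}\log\E e^{z\Xi_n}\to-\log(1+z)$ for $z>-1+s/2$. Moreover,
\[
I(x)=\sup_{z>-1+s/2}\{-zx+\log(1+z)\}.
\]
Chernoff's inequality gives the upper bound. Exponential tilting gives the lower bound at every $x\in(0,2/s)$, as in the G\"artner--Ellis theorem [see Section 2.3 in \citet{DZ}].

Now let $x\ge2/s$. Write $-\Xi_n=\Omega_n-\Xi_n'$ with $\Omega_n=-(p+1)\log A_{q-1,1}$. The two summands are independent, because $B_{q-1,1}$ has weight $w_0=0$ in \eqref{rep}. For fixed $z>-1+s/2$ we have $\log\E e^{-z\Omega_n}=O(p)$. Hence $-\Xi'_n/d_n$ also satisfies the lower bound at every $x'\in(0,2/s)$.

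We have $A_{q-1,1}\sim\beta(\gamma,p+1)$ with $\gamma/(p+1)\to1-s/2$. The density of $\Omega_n$ at $t\ge p+1$ is therefore at least $\exp\{-\gamma t/(p+1)-O(p)\}$. Consequently, $-\Xi_n/d_n$ lies in a given neighborhood of $x$ with probability at least
\[
\exp\big\{-d_n\big(I(x')+(1-s/2)(x-x')+o(1)\big)\big\}.
\]
Letting $x'\uparrow2/s$ completes the proof.
\end{proof}

\begin{rem}
Theorem \ref{ldp} corrects the case $t=1$ of Theorem 5.6 in the arXiv version of \citet{TD}. That statement omits the centering, and its Legendre transform runs over all $z>-1$, so it has no linear branch.
\end{rem}

\appendix
\section{Technical details}

\subsection{Proof of Theorem \ref{general}}\label{app1}

Constants in this subsection may depend on $\Lambda$. We write $|\cdot|_2$ and $|\cdot|_\infty$ for the norms of vectors. After adding independent Gaussian columns with $\delta=\varepsilon=0$, we may assume that $N=2^J\le2\sigma^2$.

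We need three lemmas. The first turns a velocity into a coupling. The other two provide the decompositions over columns and rows that we use to construct and estimate the velocity.

\begin{lemma}\label{flow}
Let $X,G,V$ be square integrable random vectors in $\R^d$ and put $X_\theta=X\cos\theta+G\sin\theta$. Suppose that for all $F\in C_c^\infty(\R^d)$ and $0<\theta<\pi/2$
\begin{equation}\label{cont}
\frac d{d\theta}\E F(X_\theta)=-\cos\theta\;\E\langle V,\nabla F(X_\theta)\rangle .
\end{equation}
Then $W(X,G)\le\||V|_\infty\|_2$.
\end{lemma}

\begin{proof}
The laws of $X_\theta$ form a weakly continuous solution of the continuity equation with the square integrable velocity field $v_\theta(x)=-\cos\theta\,\E[V\mid X_\theta=x]$. For such a solution, the superposition principle [Theorem 8.2.1 in \citet{AGS}] provides a random absolutely continuous path $(P_\theta)$ such that $P_\theta$ has the law of $X_\theta$ for every $\theta$, and $\dot P_\theta=v_\theta(P_\theta)$ almost everywhere. The inequalities of Minkowski and Jensen give
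\[
\||P_0-P_{\pi/2}|_\infty\|_2\le\int_0^{\pi/2}\cos\theta\,\||V|_\infty\|_2\,d\theta=\||V|_\infty\|_2.\qedhere
\]
\end{proof}

For $0\le h\le J$, let $\mathsf E_h$ average a function of $j\in\{0,\dots,N-1\}$ over the dyadic intervals of length $2^h$, and put $\mathsf E_{J+1}=0$. The operators $D_h=\mathsf E_h-\mathsf E_{h+1}$ are mutually orthogonal projections which sum to the identity. Let $f_q(j)=1_{\{j<q\}}$. For $i\in\mathbb Z$ define the dyadic paraproduct
\[
\Pi_{q,i}z=\sum_{h:\ 0\le h,\,h+i\le J}(D_hf_q)\,(D_{h+i}z),\qquad z\in\R^N,
\]
where the products are pointwise. From now on $K,\ell,\ell'$ are powers of two in $[1,n]$, and $\mathcal B_K=\{k\le n:K\le k<2K\}$. For $v\in\R^{\mathcal B_K}$ and arrays $\delta,\zeta$ put
\[
T_{q,i}(v;\delta,\zeta)=\sum_{k\in\mathcal B_K}v_k\sum_j\delta_{jk}\,(\Pi_{q,i}\zeta_{\cdot k})_j .
\]

\begin{lemma}\label{bilinear}
For $k\in\mathcal B_K$, let the $\delta_{jk}$ be independent with $\E e^{t\delta_{jk}}\le e^{\varrho^2t^2}$ whenever $\kappa|t|\le1$. Let $\zeta$ be a centered Gaussian array which is independent of $\delta$, has independent columns, and satisfies $\Var\zeta_{jk}\le s^2$ for $k\in\mathcal B_K$. Then for $r\ge4$
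\[
\|T_{q,i}(v;\delta,\zeta)\|_r\lesssim2^{-i/2}s\sqrt{r+J}\,\big(\varrho\sqrt r\,|v|_2+\kappa rK^{1/4}|v|_\infty\big).
\]
\end{lemma}

\begin{proof}
The function $D_hf_q$ is bounded by $1$. It vanishes outside the dyadic interval $I_h$ of length $\min(2^{h+1},N)$ that contains $q-1$. We claim that
\begin{equation}\label{orth}
|\Pi_{q,i}z|_2^2\lesssim\sum_h|1_{I_h}D_{h+i}z|_2^2 .
\end{equation}
If $i<0$, the $h$-th term of $\Pi_{q,i}z$ lies in the range of $D_{h+i}$, so the terms are orthogonal. If $i\ge0$, then $|D_{h+i}z|$ is constant on $I_h$. The $h$-th term is then bounded pointwise by $|1_{I_h}D_{h+i}z|_2$ times the unit vector $1_{I_h}/\sqrt{|I_h|}$. These unit vectors have inner products $O(2^{-|h-h'|/2})$, so their Gram matrix has bounded norm. This proves \eqref{orth}.

The diagonal entries of $D_{h+i}$ are at most $2^{-h-i}$. Hence the squared Hilbert--Schmidt norm of $1_{I_h}D_{h+i}$ is at most $2^{1-i}$, and $|1_{I_h}D_{h+i}z|_2^2\le2^{1-i}|D_{h+i}z|_2^2$. By \eqref{orth}, $\Pi_{q,i}$ has Hilbert--Schmidt norm $O(2^{-i/2}\sqrt{J+1})$ and operator norm $O(2^{-i/2})$. Gaussian concentration gives
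\[
\||\Pi_{q,i}\zeta_{\cdot k}|_2\|_r\lesssim M:=2^{-i/2}s\sqrt{r+J}.
\]
Put $w_{jk}=v_k(\Pi_{q,i}\zeta_{\cdot k})_j$. Given $\zeta$, Bernstein's inequality bounds the $L^r$-norm of $\sum w_{jk}\delta_{jk}$ by a constant times $\varrho\sqrt r\,|w|_2+\kappa r|w|_\infty$. Minkowski's inequality in $L^{r/2}$ gives $\||w|_2\|_r\lesssim M|v|_2$. Summing $r$-th moments over $k$ gives $\||w|_\infty\|_r\lesssim MK^{1/r}|v|_\infty$.
\end{proof}

For the rows, let $\mathcal P_\ell$ be the partition of $\{1,\dots,n\}$ obtained by cutting after each multiple of $\ell$ that is at most $n-\ell$. These partitions are nested, and the cells of $\mathcal P_\ell$ have lengths in $[\ell,2\ell)$. Let $E_\ell$ average over these cells, and put $Q_\ell=E_\ell-E_{2\ell}$, where $E_{2\ell}=0$ if $2\ell>n$. The operators $Q_\ell$ sum to the identity. Define
\[
\phi_y(M)=\sqrt{y/M}\,1_{\{y<20M\}}+1_{\{2M>n\}} .
\]
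The sum of $\phi_y(M)$ over the powers of two $M\le n$ is bounded uniformly in $y\ge0$.

\begin{lemma}\label{rows}
Let $x=\ell/K$. There is a set $\mathcal V_{K,\ell}\subset[-1,1]^{\mathcal B_K}$ of $O(1+1/x)$ vectors, containing the indicators of the cells of $\mathcal P_\ell$, with the following property. For every $y\ge0$, the restriction of $Q_\ell g_y$ to $\mathcal B_K$ is a linear combination of these vectors whose coefficients have absolute sum $\lesssim(1\wedge x)\,\phi_y(K\vee\ell)$.
\end{lemma}

\begin{proof}
Let $x\le1/8$. The cells of $\mathcal P_{2\ell}$ that meet $\mathcal B_K$ lie in $(K/2,3K)$, so we may assume $y<3K$. Put $\iota(k)=1/k$. On these cells $|Q_\ell g_y|\le16xy/K$ and $|Q_\ell\iota|\le16x/K$. On the cells to the left of $y$ we have $Q_\ell g_y=0$, and on the cells to its right $Q_\ell g_y=-yQ_\ell\iota$. At most one cell remains, and it consists of at most three cells of $\mathcal P_\ell$. It therefore suffices to add to the indicators the vectors $\frac K{16x}1_{\{k>k_0\}}Q_\ell\iota$, where $k_0$ is $0$ or a cut point of $\mathcal P_{2\ell}$.

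Let $x>1/8$. Only $O(1)$ cells of $\mathcal P_\ell$ meet $\mathcal B_K$, so it suffices to bound $|Q_\ell g_y|$ on $\mathcal B_K$. If $2\ell>n$, we use $|Q_\ell g_y|\le1$. Otherwise the relevant cells of $\mathcal P_{2\ell}$ lie in $[1,20\ell]$. Then $Q_\ell g_y=0$ if $y\ge20\ell$, and in general
\[
|Q_\ell g_y|=|Q_\ell(1-g_y)|\le\frac1\ell\sum_{k\le20\ell}\sqrt{y/k}\lesssim\sqrt{y/\ell}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Define vectors indexed by $(q,y)$ by
\[
\va_{jk}(q,y)=f_q(j)g_y(k),\qquad \vb_{jk}(q,y)=f_q(j)\chi_y(k),\qquad\text{where }\chi_y(k)=1_{\{k>y\}} .
\]
Then $X=\sum(\xi_{jk}\va_{jk}+\eta_{jk}\vb_{jk})$. Take $G=\sum(\xi^G_{jk}\va_{jk}+\eta^G_{jk}\vb_{jk})$, where the coefficients are centered Gaussian variables with the same variances, independent of each other and of the given array. Condition (C2) and Gaussian integration by parts give
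\begin{equation}\label{hess}
\frac d{d\theta}\E F(X_\theta)=-\sin\theta\cos\theta\sum_{j,k}\E\Big[\delta_{jk}\,\partial_{\va_{jk}}\partial_{\va_{jk}}F(X_\theta)+\varepsilon_{jk}\,\partial_{\vb_{jk}}\partial_{\va_{jk}}F(X_\theta)\Big].
\end{equation}

Call a linear combination $\zeta$ of the Gaussian coefficients a \emph{dual} of a vector $\vw'$ if $\E[\zeta G]=\vw'$. In that case
\begin{equation}\label{ibp}
\sin\theta\;\E[\delta\,\partial_{\vw}\partial_{\vw'}F(X_\theta)]=\E\langle\delta\zeta\vw,\nabla F(X_\theta)\rangle
\end{equation}
for every square integrable $\delta$ independent of $G$. We say that $\vw$ is \emph{kept}. We will split \eqref{hess} into finitely many groups of terms and apply \eqref{ibp} to each, keeping either the first or the second direction. The choice will not depend on $\theta$, $F$, $q$ or $y$. This produces a vector $V=V_\delta+V_\varepsilon$ which satisfies \eqref{cont}. By Lemma \ref{flow} it remains to estimate $V$.

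\medskip\noindent\textbf{The terms containing $\delta$.}
The variable $\zeta_{jk}=\xi^G_{jk}/\Var\xi_{jk}$ is a dual of $\va_{jk}$. Let $D_h$ act on $j$ and $Q_\ell$ on $k$. Then $(D_hQ_\ell\zeta)_{jk}$ is a dual of $(D_hQ_\ell\va)_{jk}$. The array $Q_\ell\zeta$ has independent columns and variances $O(1/(\sigma^2\ell))$.

Expand both directions as $\va=\sum_{h,\ell}D_hQ_\ell\va$. The group $(K,\ell,\ell',i)$ consists of all terms with $k\in\mathcal B_K$ in which the first direction has the levels $(h,\ell)$ and the second has the levels $(h+i,\ell')$, for some $h$. Depending on the direction kept, its contribution to $V_\delta(q,y)$ is
\[
T_{q,i}(Q_\ell g_y;\delta,Q_{\ell'}\zeta)\qquad\text{or}\qquad T_{q,-i}(Q_{\ell'}g_y;\delta,Q_\ell\zeta).
\]
Put $x=\ell/K$, $x'=\ell'/K$ and
\[
\alpha=\frac{1\wedge x}{\sqrt{x'}},\qquad \alpha'=\frac{1\wedge x'}{\sqrt x},\qquad m_i=\min(2^{-i/2}\alpha,\ 2^{i/2}\alpha').
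\]
Keep the first direction if $m_i=2^{-i/2}\alpha$, and the second otherwise. Summing two geometric series gives
\begin{equation}\label{geom}
\sum_{i\in\mathbb Z}m_i\lesssim\sqrt{\alpha\alpha'}=(x\wedge x^{-1})^{1/4}\,(x'\wedge x'^{-1})^{1/4}.
\end{equation}

Fix $x,x',i$ and let $K$ vary. By symmetry we may suppose that the first direction is kept. By Lemma \ref{rows}, the contribution of the group is bounded in absolute value by a constant times $\phi_y(K(1\vee x))\,\Theta_K$, where
\[
\Theta_K=(1\wedge x)\max_{q,\ v\in\mathcal V_{K,\ell}}|T_{q,i}(v;\delta,Q_{\ell'}\zeta)| .
\]
The sum of these bounds over $K$ is $O(\max_K\Theta_K)$, uniformly in $q$ and $y$.

Let $r_K=8+J+2\log(1+\log_2K)$. Since $2^J\le2\sigma^2$, we have $r_K\lesssim\sigma^2\sqrt K$. Apply Lemma \ref{bilinear} with $r=r_K$, $\varrho\asymp\sigma$, $\kappa=\Lambda$, $s\asymp1/(\sigma\sqrt{\ell'})$ and $|v|_2\le\sqrt K$. The bound on $r_K$ shows that the second term in that lemma is also $O(\sigma\sqrt{r_KK})$. Hence $\|T_{q,i}\|_{r_K}\lesssim r_K2^{-i/2}/\sqrt{x'}$. The maximum runs over $O(N(1+1/x))$ variables, so
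\[
\|\Theta_K\|_{r_K}\le D:=C\{\log(2N)+\log\log(n+2)\}\,m_i\,(1+1/x+1/x')^{1/8}.
\]
Now
\[
\max_K\Big(\frac{\Theta_K}{eD}\Big)^2\le1+\sum_K\Big(\frac{\Theta_K}{eD}\Big)^{r_K},\qquad \sum_Ke^{-r_K}\le1,
\]
and therefore $\|\max_K\Theta_K\|_2\le\sqrt2\,eD$. We sum over $i$ by \eqref{geom}, and then over $x,x'\in2^{\mathbb Z}$. The series converges because $\frac14>\frac18$. Thus
\begin{equation}\label{Vd}
\||V_\delta|_\infty\|_2\lesssim\log(2N)+\log\log(n+2).
\end{equation}
This part of the proof applies to any finite set of values $y\ge0$. If $\tau=0$, then $\varepsilon=0$ by (C3), and the proof is complete.

\medskip\noindent\textbf{The terms containing $\varepsilon$.}
Let $\tau>0$. The variable $\omega_{jk}=\eta^G_{jk}/\Var\eta_{jk}$ is a dual of $\vb_{jk}$, with variance $O(k/\tau^2)$. Because $y$ ranges over half-integers, $k\va_{jk}=\sum_{k'<k}\vb_{jk'}+\frac12\vb_{jk}$. Hence $\va_{jk}$ has a second dual,
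\[
\bar\zeta_{jk}=\frac1k\Big(\sum_{k'<k}\omega_{jk'}+\frac12\omega_{jk}\Big),\qquad \Var\bar\zeta_{jk}\lesssim\tau^{-2}.
\]

For $k\in\mathcal B_K$ we use only the row levels $\ell\le K$. Put $Q^K_\ell=Q_\ell$ for $\ell<K$ and $Q^K_K=E_K$. These operators also sum to the identity, and on $\mathcal B_K$ they involve only rows up to $4K$. Form the groups $(K,\ell,\ell',i)$ in which $\vb$ has the levels $(h,\ell)$ and $\va$ has the levels $(h+i,\ell')$. We apply Lemma \ref{bilinear} with $\varrho\asymp\tau/\sqrt K$, $\kappa=0$ and $r=4+J+\log_2K$. For this $r$, a maximum over $O(NK)$ variables changes $L^r$-norms by a bounded factor.

If we keep $\vb$, the contribution is $T_{q,i}(Q^K_\ell\chi_y;\varepsilon,Q^K_{\ell'}\zeta)$, and we may use $\bar\zeta$ in place of $\zeta$. The better choice gives $s\lesssim\min(1/(\sigma\sqrt{\ell'}),1/\tau)$. On $\mathcal B_K$, the function $Q^K_\ell\chi_y$ is a combination of $O(1)$ indicators of cells of $\mathcal P_\ell$, with coefficients in $[-1,1]$. Each indicator has $|v|_2\le\sqrt{2\ell}$. The maximum over $q$ and $y$ thus has $L^r$-norm $O(r2^{-i/2}\alpha)$, where now
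\[
\alpha=\sqrt{\ell/K}\,\min\big(1,\tau/(\sigma\sqrt{\ell'})\big).
\]

If we keep $\va$, the contribution is $T_{q,-i}(Q^K_{\ell'}g_y;\varepsilon,Q^K_\ell\omega)$, and $s\lesssim\sqrt{K/\ell}/\tau$. On $\mathcal B_K$, the function $Q^K_{\ell'}g_y$ is a combination of vectors from $\mathcal V_{K,\ell'}$ whose coefficients have absolute sum $O(\ell'/K)$. This follows from Lemma \ref{rows} for $\ell'<K$ and is clear for $\ell'=K$. The maximum over $q$ and $y$ thus has $L^r$-norm $O(r2^{i/2}\alpha')$, where
\[
\alpha'=(\ell'/K)\sqrt{K/\ell}.
\]

We again choose the smaller bound. Its sum over $i$ is $O(r\sqrt{\alpha\alpha'})$, and
\[
\sqrt{\alpha\alpha'}\le(\ell'/K)^{1/4}\min\big(1,\tau^2/(\sigma^2K)\big)^{1/4}.
\]
Summing over $\ell'\le K$, over $\ell\le K$ and over $K$ gives
\[
\||V_\varepsilon|_\infty\|_2\lesssim\sum_K\big(\log(2N)+\log(2K)\big)\log(2K)\min\Big(1,\frac{\tau^2}{\sigma^2K}\Big)^{1/4}\lesssim b^2(\log(2N)+b).
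\]
Together with \eqref{Vd} and Lemma \ref{flow}, this proves the theorem.
\end{proof}

\subsection{Proof of Lemma \ref{lower}}\label{app2}

Put $\lambda^2=\epsilon\log(2N)$ and $z_i=\lambda/\sqrt{v_i}$. By the assumption on $v_i$, we can choose $\epsilon=\epsilon(\Lambda)>0$ so small that $z_i\le\frac18$, $v_iz_i^3\le\Lambda$ and $4\Lambda\epsilon\le1$. Define
\[
\Phi(y)=\sum_iz_i^{-1}e^{z_iy_i},\qquad M=\sum_ie^{K_i(z_i)}\ge N .
\]
Since $1-e^{-x}\ge x/2$ on $[0,1]$,
\[
\E\Phi(Y)-\E\Phi(-Y)\ge\sum_i\frac{e^{K_i(z_i)}}{z_i}\big(1-e^{-v_iz_i^3/\Lambda}\big)\ge\frac{\lambda^2M}{2\Lambda}.
\]
Let $Y'$ have the law of $-Y$ and be coupled with $Y$ in any way. By convexity,
\[
\Phi(Y)-\Phi(Y')\le|Y-Y'|_\infty\sum_ie^{z_iY_i}.
\]
By independence, $\|\sum_ie^{z_iY_i}\|_2^2\le M^2+Ne^{4\Lambda\lambda^2}\le3M^2$. The Cauchy--Schwarz inequality now gives $\||Y-Y'|_\infty\|_2\ge\lambda^2/(2\sqrt3\,\Lambda)$. \qed

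\subsection{Proof of Lemma \ref{gauss}}\label{app3}

Let $\mathbb B$ be a Brownian sheet. By \eqref{cov} we may take
\begin{equation}\label{sheet}
\sqrt n\,\G(s,1-y/n)=\int_0^ng_y(x)\,\mathbb B(s^2/2,dx),\qquad 0\le y\le n .
\end{equation}

\noindent\textbf{Proof of (a).}
We start with the Gaussian version of \eqref{repX}, which has the law of $(p+1)G(q,n-y)$, and modify it three times. Each time the difference will be a sum of independent centered Gaussian contributions of the columns $j<q$, with total variance $O(p^2(y+1)^{-1/2})$. By Doob's inequality in $q$, the eighth moment of its maximum over $q$ and $y$ is then $O(p^8\sum_y(y+1)^{-2})$. So each modification costs $O(p)$ in the distance $W$.

First replace $g_{y+1/2}$ by $g_y$, and replace the variances of the coefficients by their leading terms in Lemma \ref{pair}(a). The difference has variance $O(p^2\sum_{k>y}k^{-2})$. Column $j$ now has the covariance $(j+1)\langle g_y,(I+\rho\mathsf C)g_{y'}\rangle$, where
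\[
\rho=\frac{p+1}{2(j+1)}\ge\frac12,\qquad \langle u,\mathsf Cu\rangle=\sum_{k=1}^n\frac{(ku_k-(k-1)u_{k-1})^2}{k}.
\]
It can be realized as $\sqrt{j+1}\,\langle(I+\rho\mathsf C)^{1/2}g_y,Z_j\rangle$, with independent standard normal vectors $Z_j\in\R^n$.

Second, replace it by $\sqrt{j+1}\,\langle g_y,Z_j\rangle$. Since $\sqrt{1+x}-1\le\min(\sqrt x,x)$, the difference in column $j$ has variance at most
\[
2(j+1)\big\{\rho\,\langle g_y-u,\mathsf C(g_y-u)\rangle+\rho^2|\mathsf Cu|_2^2\big\}
\]
for every $u\in\R^n$. Choose $u_k=k^{-1}(v_1+\dots+v_k)$, where
\[
v_k=\min\Big\{1,\frac{(k-y)_+}\ell,\frac{n+1-k}\ell\Big\}\quad(1\le k\le n+1),\qquad \ell=\big\lceil\sqrt{\rho(y+1)}\,\big\rceil .
\]
For $k\le n$, the number $v_k$ differs from $1_{\{k>y\}}$ at no more than $2\ell$ indices, all larger than $y$. The quadratic form is therefore at most $2\ell/(y+1)$. Also $(\mathsf Cu)_k=v_k-v_{k+1}+v_{k+1}/(k+1)$ and $v_k/k\le\min(1/\ell,1/k)$, so $|\mathsf Cu|_2^2\lesssim1/\ell$. The total variance is thus at most a constant times
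\[
\sum_{j<p}(j+1)\rho^{3/2}(y+1)^{-1/2}\lesssim p^2(y+1)^{-1/2}.
\]

Third, note that $(p+1)^2(s_{j+1}^2-s_j^2)/2=j+1$. We may therefore realize $\sqrt{j+1}\,Z_{jk}$ as $p+1$ times the increment of $\mathbb B$ over $[s_j^2/2,s_{j+1}^2/2]\times[k-1,k]$. For integer $y$ and $k-1<x\le k$ we have $|g_y(x)-g_y(k)|\le k^{-1}1_{\{k>y\}}$. By \eqref{sheet}, the field differs from $(p+1)\sqrt n\,\G(s_q,1-y/n)$ by a term of variance $O(p^2/(y+1))$. This proves (a).

\medskip\noindent\textbf{Proof of (b) and (c).}
For $0\le y'<y''$ we have
\begin{equation}\label{incr}
\int_0^\infty(g_{y'}-g_{y''})^2\,dx\le2(y''-y')^2/y'' .
\end{equation}
Fix $y\in\{1,\dots,n\}$ and consider the process $\sqrt n\,\{\G(s,1-y'/n)-\G(s,1-y/n)\}$ for $(s,y')\in[0,1]\times[y-1,y]$. By \eqref{sheet} and \eqref{incr}, its increments have variance $O((|s-s'|+|y'-y''|)/y)$. By Dudley's entropy bound and Gaussian concentration, the supremum of its absolute value has $L^8$-norm $O(y^{-1/2})$. Summing the eighth moments over $y$ proves (b).

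Inequality \eqref{incr} also shows that the increments of $\G$ have variance $O(|s-s'|+|t-t'|)$. Since $|s_{\lfloor ps\rfloor}-s|\le2/p$, Dudley's bound for the modulus of continuity gives (c). \qed

\end{document}
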